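\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\hF}{\widehat{\mathrm{FDP}}}
\newcommand{\CS}{C^{\mathrm{SCORE}}}

\title{Beyond the Overshoot Refund:\\ An Exact Accounting Framework for Online FDR Control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The SCORE framework of Kuang, Gang and Xia gives a sufficient condition for online False Discovery Rate (FDR) control with conditionally valid $e$-values. We give a weaker sufficient condition that is also necessary when hypotheses may be chosen from earlier data. It is checked by a \emph{ledger} with one entry for each possible number of false discoveries. SCORE is dominated by the special case in which all entries place the same stake, and every procedure of that kind makes only $o(t)$ discoveries on an i.i.d.\ stream. We remove this barrier by showing that retroactive wealth updates need no positive dependence assumption once a small fee is paid. We then determine the best long-run discovery rate of any valid procedure. Under a tail condition that we show to be necessary, one procedure comes arbitrarily close to this rate without knowing the distribution of the stream, and it improves on the rate of SCORE$^+$. Finally, every SCORE algorithm has a uniform improvement that makes linearly many discoveries on such streams and is admissible up to null sets.
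\end{abstract}

\section{Introduction}

Screening programmes and experimentation platforms produce hypotheses one after another, and each must be decided before the next is seen. What is tested next often depends on what has just been found. A useful procedure must keep the False Discovery Rate (FDR) \citep{bh} below a target at all times, and it should still be able to make discoveries after a long run.

Alpha-investing \citep{fs} and its successors LORD \citep{jm} and SAFFRON \citep{saffron} stay active by earning wealth with each discovery. Their FDR guarantees rely on independence-type conditions. The $e$-value procedures e-LOND \citep{elond}, e-LORD and e-SAFFRON \citep{egai} avoid such conditions, at a price in power.

\citet{score} recovered part of that price with SCORE, which refunds the amount by which an $e$-value overshoots its threshold. Their main theorem needs only conditional validity of the $e$-values. Their largest gains, however, come from the retroactive variant SCORE$^+$, which also assumes conditional positive quadrant dependence (CPQD) between each null $e$-value and the final number of discoveries. This leaves two questions. How much can be refunded under conditional validity alone? Can the power of SCORE$^+$ be had without CPQD?

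We answer both.

\begin{itemize}
\item We give an \textbf{exact accounting rule} (Theorem~\ref{thm:main}). Every ledger yields a conservative estimator of the false discovery proportion (FDP), and every conservative estimator lies above one of these. A procedure controls the FDR if and only if some ledger certifies it.

\item We \textbf{improve the SCORE estimator pointwise} under its own hypotheses. For SCORE-SAFFRON we obtain an estimator that has no screening parameter and cannot be lowered at any point (Section~\ref{sec:apps}).

\item We justify \textbf{retroactive updates without CPQD} (Theorem~\ref{thm:retro}). For example, with the default screening parameter and levels at most $1/4$, SCORE-SAFFRON may switch to SCORE$^+$ accounting after $r$ discoveries for a single fee of $0.74/r$. The order $1/r$ is optimal.

\item We find the \textbf{optimal discovery rate} on i.i.d.\ streams (Theorem~\ref{thm:rate}). SCORE has rate zero. On heavy-tailed streams, a single procedure with finite-sample FDR control comes arbitrarily close to the optimum.
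\end{itemize}

All proofs are in Appendix~\ref{app}.

\section{Problem Formulation}

A \emph{model} consists of a filtered probability space, with $\F_0$ containing the null sets, an adapted sequence $e_t\in[0,\infty)$, and a predictable sequence $N_t\in\{0,1\}$, such that
\begin{equation}\label{eq:valid}
\E[e_t\mid\F_{t-1}]\le1\quad\text{on }\{N_t=1\}.
\end{equation}
Here $N_t=1$ means that the hypothesis $H_t$ is a true null. Predictability allows $H_t$ to be chosen from earlier data. In a \emph{fixed-null model} the sequence $(N_t)$ is nonrandom; this is the setting of \citet{score}.

A \emph{procedure} is a sequence of Borel decisions $\delta_t=\delta_t(e_1,\dots,e_t)\in\{0,1\}$. Write
\[
R_t=\sum_{j\le t}\delta_j,\qquad V_t=\sum_{j\le t}N_j\delta_j,\qquad
\FDP(t)=\frac{V_t}{R_t\vee1},\qquad \FDR(t)=\E[\FDP(t)].
\]
The procedure is \emph{valid} at level $\alpha\in(0,1)$ if $\FDR(t)\le\alpha$ for all $t$ in every model. An \emph{estimator} is a sequence of Borel functions $X_t=X_t(e_1,\dots,e_t)\in[0,\infty)$, $t\ge0$. It is \emph{conservative} if $\E[\FDP(\tau)]\le\E[X_\tau]$ in every model and for every bounded stopping time $\tau$.

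We recall the result to be improved. Let $\delta_j=\I(e_j\ge1/\alpha_j)$ for predictable levels $\alpha_j>0$. Let $C_j\ge0$ be adapted costs with
\begin{equation}\label{eq:cost}
\E[\alpha_je_j\mid\F_{j-1}]\le\E[C_j\mid\F_{j-1}]\quad\text{on }\{N_j=1\}.
\end{equation}
Theorem 3.2 of \citet{score} states that $\FDR(t)\le\E[\hF_{\mathrm{SCORE}}(t)]$, where
\[
\hF_{\mathrm{SCORE}}(t)=\sum_{j\le t}\frac{\CS_j}{R_{j-1}+1},\qquad
\CS_j=\bigl(C_j-(\alpha_je_j-1)_+\bigr)_+ .
\]
Their algorithms use
\begin{equation}\label{eq:Cj}
C_j=\frac{\alpha_j(1-\lambda_je_j)_+}{1-\lambda_j},
\end{equation}
with $\lambda_j=0$ for SCORE-LOND and SCORE-LORD, and predictable $\lambda_j\in(0,1)$ for SCORE-SAFFRON. By a \emph{SCORE algorithm} we mean any such procedure, with $\alpha_j,\lambda_j$ Borel functions of the past $e$-values, that keeps $\hF_{\mathrm{SCORE}}(t)\le\alpha$ on every stream. A \emph{SCORE$^+$ algorithm} instead keeps $\sum_{j\le t}\CS_j\le\alpha(R_t\vee1)$.

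\section{An Exact Framework via Ledgers}

SCORE starts from one inequality for the rejection indicator. We start from a description of all the inequalities that \eqref{eq:valid} can supply in one step. Let $\mathcal P_2$ be the set of laws on $[0,\infty)$ that are supported on at most two points and have mean at most one. The following duality is standard.

\begin{lemma}\label{lem:one}
Let $f:[0,\infty)\to\mathbb R$ and $u\in\mathbb R$ satisfy $\int f\,dP\le u$ for all $P\in\mathcal P_2$. Then $b=\sup_{y>1}(f(y)-u)_+/(y-1)$ is finite, and
\[
f(y)\le u+b(y-1)\quad\text{for all }y\ge0 .
\]
\end{lemma}

We read $b$ as a stake on the $e$-value. It loses $b(1-e_t)$, and under the null the expected loss is nonnegative. We do not know which hypotheses are null, so we keep a separate account for each possible number $v$ of false discoveries.

\emph{Stakes} are numbers $b_t(v)\in[0,\infty)$, $0\le v\le R_{t-1}$, that are universally measurable functions of $e_1,\dots,e_{t-1}$. Their \emph{ledger} is defined by $L_0(0)=0$ and
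\begin{equation}\label{eq:ledger}
L_t(v)=\max\bigl\{L_{t-1}(v),\;L_{t-1}(v-\delta_t)+b_t(v-\delta_t)(1-e_t)\bigr\},\qquad 0\le v\le R_t .
\end{equation}
A term is omitted if its index lies outside $\{0,\dots,R_{t-1}\}$. The first term treats $H_t$ as non-null and the second treats it as null. Thus $L_t(v)$ is the largest total loss on nulls that is compatible with $v$ false discoveries. Define
\begin{equation}\label{eq:est}
\hF_b(t)=\max_{0\le v\le R_t}\Bigl\{\frac{v}{R_t\vee1}+L_t(v)\Bigr\}.
\end{equation}
This is nonnegative because $L_t(0)\ge0$. Given the stakes, an update takes $O(R_t+1)$ operations.

\begin{theorem}\label{thm:main}
Fix a procedure.
\begin{enumerate}
\item[(a)] For any stakes, $\E[\FDP(\tau)]\le\E[\hF_b(\tau)]$ in every model and for every bounded stopping time $\tau$.
\item[(b)] For every conservative estimator $X$, there are stakes with $\hF_b(t)\le X_t$ for all $t$ on every stream.
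\item[(c)] The following are equivalent:
\begin{enumerate}
\item[(i)] the procedure is valid at level $\alpha$;
\item[(ii)] $\E[\FDP(\tau)]\le\alpha$ in every model and for every finite stopping time $\tau$;
\item[(iii)] there are stakes with $\hF_b(t)\le\alpha$ for all $t$ on every stream.
\end{enumerate}
\end{enumerate}
\end{theorem}

So every refund that \eqref{eq:valid} can justify is obtained by a choice of stakes in \eqref{eq:ledger}.

Call the stakes \emph{flat} if $b_t(v)=b_t$ does not depend on $v$. Then \eqref{eq:est} is the maximum over $S\subseteq\{1,\dots,t\}$ of $\sum_{j\in S}\{\delta_j/(R_t\vee1)+b_j(1-e_j)\}$, which gives
\begin{equation}\label{eq:flat}
\hF_b(t)=\sum_{j\le t}\Bigl(\frac{\delta_j}{R_t\vee1}+b_j(1-e_j)\Bigr)_+ .
\end{equation}

The guarantees in Theorem~\ref{thm:main} cover fixed-null models as a special case. The next result gives converses that use only those models. Say that a procedure \emph{skips vacuous tests} if it never rejects when $e_t=1$, and deleting such values from the stream changes no other decision.

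\begin{proposition}\label{prop:fixed}
\begin{enumerate}
\item[(a)] Suppose a procedure skips vacuous tests and has $\FDR(t)\le\alpha$ for all $t$ in every fixed-null model. Then it satisfies the equivalent conditions of Theorem~\ref{thm:main}(c).
\item[(b)] Fix any procedure, a time $t$, and a Borel function $X(e_1,\dots,e_t)\in[0,\infty)$. Then $\FDR(t)\le\E[X]$ in every fixed-null model if and only if, for each $S\subseteq\{1,\dots,t\}$, there are flat stakes $b^S$ with
\[
\sum_{j\in S}\Bigl\{\frac{\delta_j}{R_t\vee1}+b_j^S(1-e_j)\Bigr\}\le X\quad\text{on every stream.}
\]
\end{enumerate}
\end{proposition}

\section{Applications: Sharper SCORE Algorithms}\label{sec:apps}

\subsection{General Costs}

We first place SCORE within the framework.

\begin{proposition}\label{prop:score}
In any model in which \eqref{eq:cost} holds, put
\begin{equation}\label{eq:FC}
\hF_C(t)=\sum_{j\le t}\Bigl(\frac{\delta_j}{R_t\vee1}+\frac{C_j-\alpha_je_j}{R_{j-1}+1}\Bigr)_+ .
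\end{equation}
Then $\hF_C(t)\le\hF_{\mathrm{SCORE}}(t)$ term by term, and $\E[\FDP(\tau)]\le\E[\hF_C(\tau)]$ for every bounded stopping time $\tau$.

Suppose further that $\alpha_j$ and $C_j$ are finite Borel functions of the $e$-values and that \eqref{eq:cost} holds in every fixed-null model. Then there are flat stakes with $\hF_b\le\hF_C$. For the costs \eqref{eq:Cj} one may take $b_j=\alpha_j/\{(1-\lambda_j)(R_{j-1}+1)\}$.
\end{proposition}

This contains the SCORE theorem and adds two refunds to it. A test that does not reject has its cost reduced by $\min(C_j,\alpha_je_j)$. The remaining cost of a test that does reject shrinks as later discoveries arrive.

\subsection{SAFFRON without a Screening Parameter}

Let the levels $\alpha_j\in(0,1)$ be Borel functions of the past $e$-values. The flat stakes $b_j=\alpha_j/\{(1-\alpha_j)(R_{j-1}+1)\}$ make every rejected term of \eqref{eq:flat} vanish. What remains is
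\[
\hF_*(t)=\sum_{j\le t}\frac{\alpha_j(1-e_j)_+}{(1-\alpha_j)(R_{j-1}+1)} .
\]
Under the usual SAFFRON requirement $\alpha_j\le\lambda_j$, each term is at most $(1-\lambda_j)/(1-\alpha_j)\le1$ times the corresponding SCORE-SAFFRON term. For $\lambda_j=1/2$ and small levels, this factor is about one half.

\begin{proposition}\label{prop:min}
\begin{enumerate}
\item[(a)] The estimator $\hF_*$ is conservative and pointwise minimal. That is, if a Borel function $X\le\hF_*(t)$ of $e_1,\dots,e_t$ satisfies $\FDR(t)\le\E[X]$ in every fixed-null model, then $X=\hF_*(t)$ everywhere.
\item[(b)] Given weights $\omega_t\in(0,1)$ that are Borel functions of the past $e$-values, set $W_1=\alpha$ and
\[
m_t=\omega_t(R_{t-1}+1)W_t,\qquad \alpha_t=\frac{m_t}{1+m_t},\qquad
W_{t+1}=W_t\{1-\omega_t(1-e_t)_+\}.
\]
This procedure is valid. Its levels are at least those of SCORE-SAFFRON run with the same weights and any sequence $(\lambda_t)$, for as long as the SCORE-SAFFRON levels do not exceed $\lambda_t$.
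\end{enumerate}
\end{proposition}

\subsection{Connection to Existing Work}

Taking a worst case over null sets is the idea of $e$-closure \citep{closure}. \citet{xfr} brought it online for arbitrarily dependent $e$-values. They evaluate one closed procedure by a dynamic program over the size of the null set, and their donation method is closely related to \eqref{eq:flat} with nonrandom stakes. \citet{sw} give an offline complete class under arbitrary dependence. \citet{deheide} characterizes stopped-FDR control through abstract $e$-processes, one for each intersection hypothesis, and leaves history-dependent merging and scalable computation open.

For a single hypothesis, the completeness of betting under conditional mean constraints is known \citep{vw,clerico24,clerico26}. The backward induction behind such results is that of discrete-time superhedging \citep{beig,bouch}, and we use it too. Proposition~\ref{prop:fixed}(b) is essentially $e$-closure combined with this completeness. The new feature of Theorem~\ref{thm:main} is that one horizon-free recursion, with $R_t+1$ entries in place of $2^t$, loses nothing.

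The next section uses an exponential supermartingale, following \citet{kr} and the products of sequential $e$-values of \citet{fr}. Those papers prove high-probability FDP bounds. SupLORD \citep{suplord} turns such bounds into an FDR guarantee that begins after a prescribed number of discoveries. Our guarantee holds from the first test and allows the optimal long-run rate to be approached.

\section{Retroactive Wealth Updates without CPQD}

Dividing costs by $R_t\vee1$, in place of $R_{j-1}+1$, lets new discoveries release old wealth. The stress test of \citet{score} shows that this can fail without CPQD. The danger is that discoveries may stop just when false discoveries have run ahead of the costs charged. We cover this risk with a \emph{reserve}, and pay a fee only when the reserve is increased.

\subsection{A Logarithmic Refund}

Let $J$ be a predictable set of indices; these tests are charged retroactively. Let $0=K_0\le K_1\le\cdots$ be finite predictable reserves. For $j\in J$, choose a predictable $\mu_j\in[0,K_j)$ and put
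\begin{equation}\label{eq:log}
\tilde c_j=\Bigl(\delta_j-K_j\log\Bigl(1+\frac{\mu_j(e_j-1)}{K_j}\Bigr)\Bigr)_+ .
\end{equation}
For $j\notin J$, let $c_j\ge0$ be any adapted cost with $\E[\delta_j\mid\F_{j-1}]\le\E[c_j\mid\F_{j-1}]$ on $\{N_j=1\}$. Two examples are $\CS_j$ and $(\delta_j+\mu_j(1-e_j))_+$ with predictable $\mu_j\ge0$. The latter is the limit of \eqref{eq:log} as $K_j\to\infty$.

\begin{theorem}\label{thm:retro}
Define
\[
\hF_{\mathrm{retro}}(t)=\sum_{j\le t,\;j\notin J}\frac{c_j}{R_{j-1}+1}
+\frac1{R_t\vee1}\sum_{j\le t,\;j\in J}\tilde c_j
+\exp(-1)\sum_{j\le t}\frac{K_j-K_{j-1}}{R_{j-1}\vee1}.
\]
Then $\E[\FDP(\tau)]\le\E[\hF_{\mathrm{retro}}(\tau)]$ in every model and for every bounded stopping time $\tau$.
\end{theorem}

The SCORE theorem is the case $J=\emptyset$, $K\equiv0$, $c_j=\CS_j$. No monotonicity of the levels is required.

\subsection{Switching to SCORE$^+$-SAFFRON}

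A constant reserve of $2$ is enough to justify the usual SCORE$^+$-SAFFRON costs.

\begin{corollary}\label{cor:switch}
Use the costs \eqref{eq:Cj}. Let $\sigma$ be a stopping time with $R_\sigma\ge1$ on $\{\sigma<\infty\}$, and suppose $\lambda_j=1/2$ and $\alpha_j\le1/4$ for $j>\sigma$. Then the conclusion of Theorem~\ref{thm:retro} holds for
\[
\hF_{\mathrm{SCORE}}(t\wedge\sigma)+\I(t>\sigma)\Bigl\{\frac{0.74}{R_\sigma}+\frac1{R_t}\sum_{\sigma<j\le t}\CS_j\Bigr\}.
\]
The constant $0.74$ cannot be replaced by any number below $1/4$, even for fixed-null models and fixed times.
\end{corollary}

This gives a simple update rule. Run a SCORE algorithm up to a stopping time $\sigma$ at which $\beta=\alpha-\hF_{\mathrm{SCORE}}(\sigma)-0.74/R_\sigma$ is positive. Afterwards use $\lambda_t=1/2$ and
\[
\alpha_t=\min\Bigl\{\frac14,\;\frac{\omega_t}2\Bigl(\beta R_{t-1}-\sum_{\sigma<j<t}\CS_j\Bigr)\Bigr\},\qquad\omega_t\in(0,1)\text{ predictable}.
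\]
Since $\CS_t\le2\alpha_t$, the estimator stays at most $\alpha$. The FDR is therefore controlled under \eqref{eq:valid} alone.

\section{Power Analysis}\label{sec:power}

We now compare procedures on streams $e_1,e_2,\dots$ that are i.i.d.\ with law $F$, as in a two-group mixture model. We assume throughout that $F([0,1))>0$. Validity is still required in every model.

We measure power by the discovery rate $R_t/t$. For a valid procedure with $R_t\to\infty$, asymptotically at least a fraction $1-\alpha$ of the discoveries are true (Lemma~\ref{lem:limsup}).

\subsection{The Limit of Flat Stakes}

\begin{proposition}\label{prop:flat}
If there are flat stakes with $\hF_b(t)\le\alpha$ for all $t$, then $R_t/t\to0$ almost surely.
\end{proposition}

By Proposition~\ref{prop:score}, this applies to every SCORE algorithm. It also applies to any other use of the SCORE theorem with costs that satisfy \eqref{eq:cost} in all fixed-null models. No choice of levels avoids it, so the dependence of the stakes on $v$ is essential.

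\subsection{The Optimal Rate}

For a Borel set $A\subseteq[0,\infty)$ and $\mu\ge0$, let
\[
c_F(A,\mu)=\int\bigl(\I(y\in A)+\mu(1-y)\bigr)_+\,F(dy).
\]
This is the mean cost of rejecting on $A$ with stake $\mu$. Let $\K_F\subset\mathbb R^2$ be the closed convex hull of the points $(F(A),c_F(A,\mu))$. It contains $(0,0)$ and $(1,1)$. Define
\[
\rho_F(\alpha)=\max\{r:(r,c)\in\K_F,\ c\le\alpha r\}.
\]
We call $F$ \emph{heavy-tailed} if $\sup_x xF([x,\infty))=\infty$.

\begin{theorem}\label{thm:rate}
Let $0<\beta<\alpha<1$, and let ``valid'' refer to level $\alpha$.
\begin{enumerate}
\item[(a)] Every valid procedure has $\limsup_tR_t/t\le\rho_F(\alpha)$ almost surely.
\item[(b)] There is a valid procedure, depending only on $\alpha$ and $\beta$, such that for every heavy-tailed $F$,
\[
\liminf_tR_t/t\ge\rho_F(\beta)>0\quad\text{almost surely.}
\]
For such $F$, $\rho_F(\beta)\uparrow\rho_F(\alpha)$ as $\beta\uparrow\alpha$.
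\item[(c)] If $F$ merely has unbounded support, a valid procedure depending on $F$ has $\liminf_tR_t/t\ge\rho_F(\beta)$ with positive probability.
\item[(d)] Neither restriction in (b) can be dropped. If $0<\rho_F(\alpha)<1$, every valid procedure has $\limsup_tR_t/t<\rho_F(\alpha)$ with positive probability. If $F$ is not heavy-tailed, every valid procedure makes no discovery at all with positive probability.
\end{enumerate}
\end{theorem}

The Gaussian mixture experiment of \citet{score} is heavy-tailed. There the $e$-value is the likelihood ratio of $N(3,6)$ to $N(0,1)$, whose logarithm at a large observation $z$ is $(5/12+o(1))z^2$. Hence $F([x,\infty))=x^{-1/5+o(1)}$. In that model the average power of every SCORE algorithm tends to zero, while that of the procedure in (b) has a positive lower limit.

\subsection{Comparison with SCORE and SCORE$^+$}

SCORE$^+$ escapes Proposition~\ref{prop:flat}, but its costs are larger than necessary.

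\begin{proposition}\label{prop:plus}
A SCORE$^+$ algorithm with levels in $(0,1)$ and $\lambda_j\equiv\lambda\in[0,1)$ satisfies
\[
\limsup_tR_t/t\le\rho_F(\kappa\alpha)\quad\text{almost surely},\qquad
\kappa=1-(1-\lambda)\int_{[0,1)}y\,F(dy).
\]
\end{proposition}

Suppose $F$ is heavy-tailed and $F((0,1))>0$, so that $\kappa<1$. For any $\beta\in(\kappa\alpha,\alpha)$, the procedure of Theorem~\ref{thm:rate}(b) then has at least the rate of every such algorithm, and it does not need CPQD. By Lemma~\ref{lem:rho}(a), its rate is strictly larger unless $\rho_F(\kappa\alpha)=1$.

A positive rate can also be reached without giving up any discovery that SCORE makes.

\begin{theorem}\label{thm:dom}
For every SCORE algorithm there is a procedure, valid at the same level, with the following properties.
\begin{enumerate}
\item[(a)] On every stream it rejects every hypothesis that the SCORE algorithm rejects.
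\item[(b)] For every heavy-tailed $F$ with $F((0,1))>0$, it has $\liminf_tR_t/t>0$ almost surely.
\item[(c)] Any valid procedure that always makes all of its rejections has, for each $t$, the same decision $\delta_t$ Lebesgue-almost everywhere.
\end{enumerate}
\end{theorem}

\section{Conclusion}

The ledger recursion describes exactly which refunds conditional validity permits. The overshoot refund belongs to its flat case, which cannot sustain a positive discovery rate. Outside that case, retroactive updates are available without CPQD and lead to the optimal rate.

Some limits remain. The converse parts of Theorems~\ref{thm:main}, \ref{thm:rate} and \ref{thm:dom} concern procedures that stay valid when hypotheses are chosen from earlier data. For procedures required to be valid only in fixed-null models, Proposition~\ref{prop:fixed} gives a characterization, but our rate bound covers only those that skip vacuous tests. The step that yields Theorem~\ref{thm:dom}(c) is not constructive. Finally, Section~\ref{sec:power} is asymptotic, and we have not studied how to tune the stakes for short streams.

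\appendix
\section{Proofs}\label{app}

Stakes need not be bounded, so we use the following form of optional stopping.

\begin{lemma}\label{lem:os}
Let $M_t=\sum_{j\le t}\xi_j$ be adapted, with $\E[\xi_j^-\mid\F_{j-1}]<\infty$ and $\E[\xi_j\mid\F_{j-1}]\ge0$. If $\tau$ is a bounded stopping time and $M_\tau\le Y$, where $Y$ is bounded below, then $\E[Y]\ge0$.
\end{lemma}

\begin{proof}
Replacing $\xi_j$ by $\xi_j\I(j\le\tau)$, we may take $\tau$ to be a constant $T$. We may also assume $\E[Y]<\infty$, so that $M_T^+$ is integrable. We have $M_{t-1}\le\E[M_t\mid\F_{t-1}]\le\E[M_t^+\mid\F_{t-1}]$. By backward induction every $M_t^+$ is integrable. Taking expectations gives $0\le\E[M_1]\le\dots\le\E[M_T]\le\E[Y]$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:one}}

Point masses give $f(x)\le u$ for $x\le1$. For $x<1<y$, the law on $\{x,y\}$ with mean one gives $(y-1)f(x)+(1-x)f(y)\le(y-x)u$. Equivalently,
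\[
\frac{f(y)-u}{y-1}\le\frac{u-f(x)}{1-x}.
\]
The right side is nonnegative, so $b\le(u-f(x))/(1-x)<\infty$. This is the claimed bound at $x<1$. At $1$ it is $f(1)\le u$, and above $1$ it follows from the definition of $b$. \qed

\subsection{Proof of Theorem \ref{thm:main}}

\textbf{Part (a).} Let $M_t=\sum_{j\le t}N_jb_j(V_{j-1})(1-e_j)$. By induction, $M_t\le L_t(V_t)$: use the first term of \eqref{eq:ledger} when $N_t=0$ and the second when $N_t=1$. Hence $M_t\le\hF_b(t)-\FDP(t)$, and the right side is at least $-1$. By \eqref{eq:valid}, Lemma~\ref{lem:os} applies.

\medskip\noindent\textbf{Part (b).}
\emph{Step 1: The worst-case value.} For a history $x\in[0,\infty)^t$ and $0\le v\le R_t(x)$, put
\[
g(x,v)=\frac v{R_t(x)\vee1}-X_t(x).
\]
Write $xy$ for the history $x$ followed by $y$, and $\delta(xy)$ for its last decision. Define $U^0=g$ and
\[
U^{k+1}(x,v)=\max\Bigl\{g(x,v),\ \sup_{y\ge0}U^k(xy,v),\ \sup_{P\in\mathcal P_2}\int U^k\bigl(xy,v+\delta(xy)\bigr)P(dy)\Bigr\}.
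\]
The functions $U^k$ increase to a limit $U$ with $g\le U\le1$. Letting $k\to\infty$ gives, for all $y\ge0$ and $P\in\mathcal P_2$,
\begin{equation}\label{eq:super}
U(xy,v)\le U(x,v),\qquad \int U\bigl(xy,v+\delta(xy)\bigr)P(dy)\le U(x,v).
\end{equation}

\emph{Step 2: $U(\emptyset,0)\le0$.} Consider finite trees started from $(x,v)$. At each node one either stops and receives $g$, or appends a non-null with a prescribed $e$-value, or appends a null whose $e$-value has a prescribed law in $\mathcal P_2$. By induction on $k$, $U^k(x,v)$ is the supremum of the expected payoff over such trees of depth at most $k$.

Take a tree started from $(\emptyset,0)$, and continue it after stopping by non-nulls with $e$-value one. This is a model with a bounded stopping time $\tau$. Its expected payoff is $\E[\FDP(\tau)-X_\tau]\le0$, because $X$ is conservative.

\emph{Step 3: The stakes.} Apply Lemma~\ref{lem:one} to $f(y)=U(xy,v+\delta(xy))$ and $u=U(x,v)$. Take the resulting $b$ as the stake $b_{t+1}(v)$ at history $x$. Along any stream, write $U_t(v)=U((e_1,\dots,e_t),v)$. By \eqref{eq:super} and the lemma, for $0\le v\le R_{t-1}$,
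\[
U_t(v)\le U_{t-1}(v),\qquad U_t(v+\delta_t)\le U_{t-1}(v)-b_t(v)(1-e_t).
\]
We claim that $L_t(v)\le-U_t(v)$. For $t=0$ this is Step 2. If it holds at $t-1$, the two displayed inequalities bound the two terms of \eqref{eq:ledger} by $-U_t(v)$. Therefore
\[
\frac v{R_t\vee1}+L_t(v)\le\frac v{R_t\vee1}-g\bigl((e_1,\dots,e_t),v\bigr)=X_t .
\]

\emph{Step 4: Measurability.} A function $h$ is upper semianalytic if every set $\{h>a\}$ is analytic. Such functions include the Borel functions and are universally measurable. The class is closed under sums, countable suprema, multiplication by nonnegative Borel functions, Borel substitutions, and suprema over a parameter in a Borel set \citep[Chapter 7]{bs}.

Parametrizing $\mathcal P_2$ by two points and a weight shows that $U$ is upper semianalytic. For $a\ge0$, the stake at $(x,v)$ exceeds $a$ exactly when
\[
\sup_{y>1}\bigl\{U(xy,v+\delta(xy))-a(y-1)\bigr\}>U(x,v).
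\]
Both sides are universally measurable in $x$, and hence so is the stake.

\medskip\noindent\textbf{Part (c).} Part (a) and bounded convergence show that (iii) implies (ii). Clearly (ii) implies (i). Assume (i), and take a model and a stopping time $\tau\le T$. Reset $N_t=1$ and $e_t=1$ for $t>\tau$. This is again a model. All of its rejections after $\tau$ are false, so its FDP at time $T$ is at least the original $\FDP(\tau)$. Thus the constant estimator $\alpha$ is conservative, and (b) gives (iii). \qed

\subsection{Proof of Proposition \ref{prop:fixed}}

\textbf{Part (a).} Given any model, define $(e'_{2t-1},e'_{2t})$ to be $(e_t,1)$ if $N_t=1$, and $(1,e_t)$ otherwise. Put $\F'_0=\F_0$ and $\F'_{2t-1}=\F'_{2t}=\F_t$. Declare exactly the odd indices null. Since $N_t$ is predictable, $\E[e'_{2t-1}\mid\F'_{2t-2}]\le1$, so this is a fixed-null model. The procedure skips vacuous tests, so its FDP at time $2t$ in the new model equals the original $\FDP(t)$. It is therefore valid.

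\medskip\noindent\textbf{Part (b).} Sufficiency follows from Lemma~\ref{lem:os}, with $S$ the set of true nulls up to time $t$. For necessity, fix $S$ and put $U_t=\sum_{j\in S}\delta_j/(R_t\vee1)-X$. For $j=t,\dots,1$, define
\[
U_{j-1}(x)=\sup_{y\ge0}U_j(xy)\quad\text{if }j\notin S,\qquad
U_{j-1}(x)=\sup_{P\in\mathcal P_2}\int U_j(xy)P(dy)\quad\text{if }j\in S .
\]
These functions are finite. The finite trees that approximate $U_0$ are fixed-null models, so $U_0\le0$. For $j\notin S$ we have $U_j-U_{j-1}\le0$. For $j\in S$, Lemma~\ref{lem:one} gives $U_j-U_{j-1}\le b_j^S(e_j-1)$, with $b_j^S$ measurable as in Step 4 above. Summing over $j$ proves the claim. \qed

\subsection{Proof of Proposition \ref{prop:score}}

We have $\delta_j/(R_t\vee1)\le\delta_j/(R_{j-1}+1)$ and $\delta_j-\alpha_je_j\le-(\alpha_je_j-1)_+$. These give the termwise comparison. Next,
\[
\sum_{j\le t}N_j\frac{C_j-\alpha_je_j}{R_{j-1}+1}\le\hF_C(t)-\FDP(t),
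\]
and Lemma~\ref{lem:os} applies by \eqref{eq:cost}.

For the second claim, any history $x$ of length $j-1$ can be produced by non-nulls and followed by a null with any law in $\mathcal P_2$. So Lemma~\ref{lem:one} applies to $f(y)=\alpha_j(x)y-C_j(xy)$ with $u=0$. It gives a universally measurable $\mu_j(x)\ge0$ with $C_j-\alpha_je_j\ge\mu_j(1-e_j)$. Take $b_j=\mu_j/(R_{j-1}+1)$ in \eqref{eq:flat}. For the costs \eqref{eq:Cj}, the identity
\begin{equation}\label{eq:id}
\frac{\alpha_j(1-\lambda_je_j)}{1-\lambda_j}-\alpha_je_j=\frac{\alpha_j}{1-\lambda_j}(1-e_j)
\end{equation}
shows that $\mu_j=\alpha_j/(1-\lambda_j)$ works. It also shows that these costs satisfy \eqref{eq:cost} in every model. \qed

\subsection{Proof of Proposition \ref{prop:min}}

\textbf{Part (a).} If $\delta_j=1$, then $b_j(1-e_j)\le-1/(R_{j-1}+1)$. So \eqref{eq:flat} equals $\hF_*$, which is conservative by Theorem~\ref{thm:main}(a).

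Fix $x\in[0,\infty)^t$ and declare null the indices $j$ with $x_j<1$. As long as the stream has followed $x$, let a non-null $e_j$ equal $x_j$. Let a null $e_j$ equal $1/\alpha_j$ with probability $p_j$ and $x_j$ otherwise, where
\[
p_j(1/\alpha_j-1)=(1-p_j)(1-x_j).
\]
Once the stream has left $x$, set all later $e$-values to one. This is a fixed-null model with finitely many paths, and $x$ has positive probability.

If the stream leaves $x$ at step $j$, then $\FDP(t)=1/(R_{j-1}+1)$. If it never leaves, $\FDP(t)=0$. Given that a null step $j$ is reached along $x$, its expected contribution to $\hF_*(t)$ is
\[
(1-p_j)b_j(1-x_j)=\frac{p_j}{R_{j-1}+1}.
\]
All other steps contribute zero. Hence $\E[\hF_*(t)]=\FDR(t)\le\E[X]$, which forces $X=\hF_*(t)$ at $x$.

\medskip\noindent\textbf{Part (b).} Here $b_t=\omega_tW_t$, so $\hF_*(t)=\alpha-W_{t+1}\le\alpha$, and the procedure is valid.

Let primes denote SCORE-SAFFRON. Its level is $\alpha'_t=(1-\lambda_t)m'_t$, where $m'_t=\omega_t(R'_{t-1}+1)W'_t$ and $W'_t=\alpha-\hF_{\mathrm{SCORE}}(t-1)$. When $\alpha'_t\le\lambda_t$, an overshoot occurs only where $C_t=0$, so
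\[
W'_{t+1}=W'_t\{1-\omega_t(1-\lambda_te_t)_+\}.
\]
Thus $W_t\ge W'_t$. If $R_{t-1}\ge R'_{t-1}$, then $m_t\ge m'_t$. Moreover, $\alpha'_t\le\lambda_t$ is equivalent to $1/(1+m'_t)\ge1-\lambda_t$. Therefore $\alpha_t\ge m'_t/(1+m'_t)\ge\alpha'_t$, and so $R_t\ge R'_t$. Induction completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:retro}}

Define the uncovered false discoveries and their potential by
\[
Y_t=\sum_{j\le t,\;j\in J}N_j(\delta_j-\tilde c_j),\qquad
\Phi_t=K_t\exp\Bigl(\frac{Y_t}{K_t}-1\Bigr).
\]
If $K_t=0$, then no index up to $t$ lies in $J$, so $Y_t=0$, and we set $\Phi_t=0$. Since $z\le\exp(z-1)$, we have $Y_t\le\Phi_t$.

\emph{Step 1: Increasing the reserve.} For fixed $y$, the derivative of $K\mapsto K\exp(y/K)$ is $(1-y/K)\exp(y/K)\le1$. Hence, when $K_t>0$,
\[
K_t\exp\Bigl(\frac{Y_{t-1}}{K_t}-1\Bigr)\le\Phi_{t-1}+\exp(-1)(K_t-K_{t-1}).
\]
If $K_{t-1}=0$, this holds with equality.

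\emph{Step 2: Performing the test.} If $t\in J$ and $N_t=1$, then \eqref{eq:log} gives
\[
\exp\Bigl(\frac{Y_t-Y_{t-1}}{K_t}\Bigr)\le1+\frac{\mu_t(e_t-1)}{K_t}.
\]
The right side has conditional mean at most one. In all other cases $Y_t=Y_{t-1}$. With Step 1, this yields
\[
\E[\Phi_t\mid\F_{t-1}]\le\Phi_{t-1}+\exp(-1)(K_t-K_{t-1}).
\]

\emph{Step 3: Dividing by the discoveries.} Put $Z_t=\Phi_t/(R_t\vee1)$. Because $\Phi_t\ge0$ and $R_t\ge R_{t-1}$,
\[
\E[Z_t\mid\F_{t-1}]\le Z_{t-1}+\exp(-1)\frac{K_t-K_{t-1}}{R_{t-1}\vee1}.
\]
All terms are nonnegative and $Z_0=0$. Induction on $t$ for the stopped process $Z_{t\wedge\tau}$ shows that $\E[Z_\tau]$ is at most the expectation of the third term of $\hF_{\mathrm{retro}}(\tau)$. Finally,
\[
\FDP(\tau)\le\sum_{j\le\tau,\;j\notin J}\frac{N_j\delta_j}{R_{j-1}+1}
+\frac1{R_\tau\vee1}\sum_{j\le\tau,\;j\in J}\tilde c_j+Z_\tau .
\]
In the first sum, everything except $\delta_j$ is predictable. Its expectation is therefore at most that of the first term of $\hF_{\mathrm{retro}}(\tau)$. \qed

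\subsection{Proof of Corollary \ref{cor:switch}}

\textbf{Validity.} Take $J=\{j>\sigma\}$, $K_j=2\,\I(j>\sigma)$, and $c_j=\CS_j$ for $j\le\sigma$. The fee is $2\exp(-1)/R_\sigma<0.74/R_\sigma$. For $j>\sigma$, take $\mu_j=2\ell_j$, where
\[
\ell_j=\frac{(\exp(1/2)-1)\alpha_j}{1-\alpha_j}.
\]
It suffices to show that $\tilde c_j\le\CS_j$.

If $e_j\ge1/\alpha_j$, then $1+\ell_j(e_j-1)\ge\exp(1/2)$, so $\tilde c_j=0$. If $1\le e_j<1/\alpha_j$, then $\delta_j=0$ and again $\tilde c_j=0$.

Since $\alpha_j\le1/4$, we have $\exp(1/2)-1<21/32\le(1-\alpha_j)(1-\alpha_j/2)$. Hence $\ell_j\le\alpha_j(1-\alpha_j/2)\le1-\exp(-\alpha_j)$. For $e_j<1$, convexity now gives
\[
\tilde c_j=-2\log\{1-\ell_j(1-e_j)\}\le-2(1-e_j)\log(1-\ell_j)\le2\alpha_j(1-e_j)\le\CS_j .
\]

\noindent\textbf{Necessity of the fee.} Let $\alpha_j\equiv1/4$ and $\lambda_j\equiv1/2$, and let $\sigma$ be the time of the $r$th discovery. Only $H_{r+1}$ is null. Set $e_1=\dots=e_r=4$. Let $e_{r+1}$ equal $4$ with probability $1/4$, and $0$ otherwise. All later $e$-values equal $2$ in the first case and $4$ in the second.

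For $t>r$ we have $\FDR(t)=1/\{4(r+1)\}$. The only nonzero cost is $1/2$, incurred when $e_{r+1}=0$, and then $R_t=t-1$. With a fee $k/R_\sigma$, the estimator has mean $k/r+3/\{8(t-1)\}$. Letting $t\to\infty$ and then $r\to\infty$ forces $k\ge1/4$. \qed

\subsection{Proof of Proposition \ref{prop:flat}}

From now on, write $D=\int(1-y)_+F(dy)>0$. By \eqref{eq:flat}, $\sum_jb_j(1-e_j)_+\le\alpha$. Taking expectations gives $\E[\sum_jb_j]\le\alpha/D$, so $\sum_jb_j<\infty$ almost surely.

Fix $x>0$, and choose a random $m$ with $x\sum_{j>m}b_j\le(1-\alpha)/2$. A rejected index with $e_j\le x$ contributes at least $1/R_t-xb_j$ to \eqref{eq:flat}. So at most $R_t(1+\alpha)/2$ indices in $(m,t]$ are of this kind. It follows that
\[
\frac{1-\alpha}2R_t\le m+\#\{j\le t:e_j>x\}.
\]
Hence $\limsup_tR_t/t\le2F((x,\infty))/(1-\alpha)$. Let $x\to\infty$. \qed

\subsection{Proof of Theorem \ref{thm:rate}}

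We need two lemmas.

\begin{lemma}\label{lem:limsup}
In any model, a valid procedure has $\limsup_t\FDP(t)\le\alpha$ almost surely on $\{R_t\to\infty\}$.
\end{lemma}

\begin{proof}
Suppose that $G=\{R_t\to\infty,\ \limsup_t\FDP(t)>\alpha+\eta\}$ has positive probability for some $\eta>0$. By L\'evy's zero--one law, there are $m$ and $B\in\F_m$ with $\Pp(B)>0$ and $\Pp(G\mid B)>\alpha/(\alpha+\eta)$.

Condition on $B$ and relabel the first $m$ hypotheses as non-null. This is a model, and its FDP is at least $\FDP(t)-m/(R_t\vee1)$. The first time $\tau$ at which its FDP exceeds $\alpha+\eta$ is therefore finite on $G$. For large $T$, its expected FDP at $\tau\wedge T$ exceeds $\alpha$. This contradicts Theorem~\ref{thm:main}(c).
\end{proof}

A \emph{plan} is a finite list of pairs $(x,\mu)$ of nonnegative rationals. The pair $(x,\mu)$ means ``reject if $e\ge x$, with stake $\mu$''. The \emph{rate} $r$ and \emph{cost} $c$ of a plan are the averages over the list of $F([x,\infty))$ and $c_F([x,\infty),\mu)$. There are countably many plans, and each has $(r,c)\in\K_F$.

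\begin{lemma}\label{lem:rho}
Let $0<\beta<\beta'<1$.
\begin{enumerate}
\item[(a)] If $\rho_F(\beta)<1$ and $\rho_F(\beta')>0$, then $\rho_F(\beta)<\rho_F(\beta')$.
\item[(b)] If $F$ is heavy-tailed, then $\rho_F$ is positive and left-continuous on $(0,1)$.
\item[(c)] If $\rho_F(\beta)>0$, some plan has $r\ge\rho_F(\beta)$ and $c<\beta'r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(r_0,c_0)\in\K_F$ attain $\rho_F(\beta)$. If $r_0>0$, then $c_0<\beta'r_0$.

(a) The case $r_0=0$ is trivial. Otherwise, mix $(r_0,c_0)$ with a small weight on $(1,1)$.

(b) For $x>1$, $c_F([x,\infty),1/(x-1))=D/(x-1)$. By the tail condition this is at most $\beta F([x,\infty))$ for some $x$, so $r_0>0$. Now mix a maximizer at level $\beta'$ with a small weight on $(r_0,c_0)$. The mixture has $c<\beta'r$, so it is feasible at a level below $\beta'$. Its rate is arbitrarily close to $\rho_F(\beta')$.

(c) For fixed $\mu$, the extra cost of rejecting the value $y$ is $\min\{1,(1+\mu(1-y))_+\}$, which is nonincreasing in $y$. By the Neyman--Pearson argument, any set $A$ can be replaced by a mixture of $[x,\infty)$ and $(x,\infty)$, for some $x\in[0,\infty]$, with the same rate and no greater cost. Both sets are monotone limits of closed half-lines with rational endpoints, and $c_F$ is continuous in $\mu$. Approximating mixture weights by rationals, we obtain for each $\eta>0$ a plan with $r\ge r_0-\eta$ and $c\le c_0+\eta$.

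If $r<r_0$, repeat the list and reset all thresholds to zero in a rational fraction $p$ of the copies. The rate rises by $p(1-r)$, and the cost by at most this amount. We can choose $p\in[0,1]$ with $r_0-r\le p(1-r)\le2\eta$. In either case we have a plan with rate at least $r_0$ and cost at most $c_0+3\eta$. For small $\eta$ this cost is below $\beta'r_0$.
\end{proof}

\noindent\textbf{Part (a).} We attach worst-case null labels to the i.i.d.\ stream. For a Borel set $A$, let
\[
z=\sup\Bigl\{s\ge1:\int_{A\cap(1,s)}(y-1)F(dy)\le D\Bigr\}\in(1,\infty].
\]
Define $q_A=1$ on $[0,1]\cup(A\cap(1,z))$, $q_A=p$ on $A\cap\{z\}$, and $q_A=0$ elsewhere. If $z<\infty$, take the least $p\in[0,1]$ with $\int(y-1)q_A\,dF=0$, and put $\mu=1/(z-1)$. If $z=\infty$, then $\int(y-1)q_A\,dF\le0$, and we put $\mu=0$.

In both cases $q_A=1$ where $\I(y\in A)+\mu(1-y)$ is positive, and $q_A=0$ where it is negative. Hence
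\[
c_F(A,\mu)=\int q_A(y)\{\I(y\in A)+\mu(1-y)\}F(dy)=\int_Aq_A\,dF .
\]
In particular, $(F(A),\int_Aq_A\,dF)\in\K_F$.

Let $A_t=\{y:\delta_t(e_1,\dots,e_{t-1},y)=1\}$. The corresponding $z$ and $p$ are Borel functions of the history. Given all earlier $e$-values and labels, draw $e_t\sim F$, and then set $N_t=1$ with probability $q_{A_t}(e_t)$. Let $\F_{t-1}$ be the completion of $\sigma(e_1,\dots,e_{t-1},N_1,\dots,N_t)$. On $\{N_t=1\}$, the law of $e_t$ given $\F_{t-1}$ is proportional to $q_{A_t}F$, and so has mean at most one. This is therefore a model.

Given the $e$-values and labels up to time $t-1$, the mean of $(\delta_t,N_t\delta_t)$ lies in $\K_F$. By the strong law for bounded martingale differences, almost surely every limit point $(r,c)$ of $(R_t/t,V_t/t)$ lies in $\K_F$. If $r>0$, Lemma~\ref{lem:limsup} gives $c\le\alpha r$. Hence $r\le\rho_F(\alpha)$.

\medskip\noindent\textbf{Part (b).} The claims about $\rho_F$ follow from Lemma~\ref{lem:rho}(b). Fix $\beta<\beta_1<\beta_2<\alpha$ and put $\varepsilon=(\alpha-\beta_2)/2$.

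\emph{Step 1: Learning a plan.} Enumerate the plans. Let plan $k$ have rate $r_k$, cost $c_k$ and largest stake $\bar\mu_k$. After $t$ observations, let $r_k^\pm$ and $c_k^\pm$ be its rate and cost under the empirical law $\widehat F_t$, plus or minus $(1+\bar\mu_k)t^{-1/4}$. For step $t+1$, select the least $k\le t$ such that
\[
c_k^+<\beta_2r_k^-,\qquad\text{and}\qquad r_k^+\ge r_l^-\ \text{ for all }l\le t\text{ with }c_l^+<\beta_1r_l^- .
\]
If there is none, select plan $1$.

Let $F$ be heavy-tailed, and put $\rho_1=\sup\{r_l:c_l<\beta_1r_l\}$. By Lemma~\ref{lem:rho}(c), $\rho_F(\beta)\le\rho_1\le\rho_F(\beta_1)$. Call $k$ \emph{good} if $r_k\ge\rho_1$ and $c_k<\beta_2r_k$. The same lemma, applied to $\beta_1<\beta_2$, shows that a good plan exists.

By Hoeffding's inequality, the probability that one of the $2t$ intervals misses its target is at most $4t\exp(-2\sqrt t)$. So almost surely they all cover for large $t$. A fixed good plan then eventually passes both tests. A plan with $c_k\ge\beta_2r_k$ eventually fails the first. A plan with $r_k<\rho_1$ eventually fails the second, against a fixed $l$ with $r_l>r_k$ and $c_l<\beta_1r_l$. The selection thus settles on the least good plan. Write $(r,c)$ for its rate and cost.

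\emph{Step 2: The procedure.} Put
\[
K_t=\varepsilon\sqrt{R_{t-1}},\qquad Q_t=\beta_2R_t-\sum_{j\le t,\;j\in J}\tilde c_j .
\]
At step $t$, suppose $n-1$ tests have been charged retroactively. Let $(x,\mu)$ be the $n$th entry of the selected plan, read cyclically. If $K_t>2\mu$ and $Q_{t-1}\ge1+2\mu$, put $t\in J$, set $\mu_t=\mu$, and reject when $e_t\ge x$.

All other steps are \emph{local}. They are used for successive \emph{attempts} $i=1,2,\dots$, where attempt $i$ has budget $\varepsilon_i=\varepsilon2^{-i}$. The attempt first waits, without rejecting, until a local step $t+1\ge2$ at which some positive integer $n$ satisfies
\begin{equation}\label{eq:attempt}
n\bigl\{\widehat F_t([1+n/\varepsilon_i,\infty))-t^{-1/4}\bigr\}\ge1 .
\end{equation}
It takes the least such $n$ and uses the threshold $1+n/\varepsilon_i$ at the next $n$ local steps. Each of these is charged $(\delta_j+(\varepsilon_i/n)(1-e_j))_+\le\varepsilon_i/n$. Waiting steps are charged zero.

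\emph{Step 3: Validity.} We bound the three terms of $\hF_{\mathrm{retro}}$ on every stream. The first is at most $\sum_i\varepsilon_i=\varepsilon$. Since $-\log(1-u)\le2u$ on $[0,1/2]$, we have $\tilde c_t\le1+2\mu_t$. Thus $Q_t\ge0$, and the second term is at most $\beta_2$. The third is at most
\[
\exp(-1)\,\varepsilon\sum_{k\ge1}\frac{\sqrt k-\sqrt{k-1}}k
\le\exp(-1)\,\varepsilon\Bigl(1+\int_1^\infty\frac{du}{2u^{3/2}}\Bigr)<\varepsilon .
\]
The total is at most $\alpha$, so Theorem~\ref{thm:retro} gives validity.

\emph{Step 4: $R_t\to\infty$.} Since $J$ is predictable, the $e$-values at the retroactive steps form an initial segment of an i.i.d.\ sequence with law $F$. The strong law holds along this sequence for all plans at once. If $J$ is infinite, then $R_t\to\infty$, because $r>0$.

If $J$ is finite, all late steps are local. The tail condition gives $\sup_nnF([1+n/\varepsilon_i,\infty))=\infty$ for each $i$. So every wait ends, and infinitely many attempts are completed. By the Dvoretzky--Kiefer--Wolfowitz inequality and the Borel--Cantelli lemma, $\widehat F_t$ is eventually within $t^{-1/4}$ of $F$ on all half-lines. By \eqref{eq:attempt}, the conditional rejection probabilities within each late attempt then sum to at least one. L\'evy's conditional Borel--Cantelli lemma again gives $R_t\to\infty$.

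\emph{Step 5: The rate.} It follows that $K_t\to\infty$. If $J$ were finite, then also $Q_t\to\infty$, and late steps would qualify for $J$. So $J$ is infinite.

For fixed $\mu$, the cost \eqref{eq:log} converges to $(\delta+\mu(1-e))_+$ as $K\to\infty$, uniformly in $e\ge0$ and $\delta\in\{0,1\}$. Indeed, $K\log(1+u/K)\to u$ uniformly on $[-\mu,2]$, and for large $K$ both costs vanish when $u=\mu(e-1)>2$. Hence the average of $\beta_2\delta_j-\tilde c_j$ over the retroactive steps tends to $\beta_2r-c>0$.

Therefore $Q_t\to\infty$, and all late steps are retroactive. We conclude that $R_t/t\to r\ge\rho_F(\beta)$.

\medskip\noindent\textbf{Part (c).} We may assume $\rho_F(\beta)>0$. Keep $\beta_2$ and $\varepsilon$ as above. By Lemma~\ref{lem:rho}(c), fix a plan with $r\ge\rho_F(\beta)$ and $c<\beta_2r$, and let $\bar\mu$ be its largest stake. Fix $K>2\bar\mu$ so large that its mean cost under \eqref{eq:log} is still below $\beta_2r$. Take an integer $m\ge K/\varepsilon$.

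Run $m$ local tests with threshold $1+m/\varepsilon$ and stake $\varepsilon/m$, and stop rejecting unless all of them reject. Then set the reserve to $K$ and cycle through the plan retroactively. Stop rejecting if $Q_t$ is ever below $1+2\bar\mu$. As in Step 3, this is valid.

The first $m$ tests all reject with positive probability, because $F$ has unbounded support. After that, and until the procedure stops, $Q_t$ equals $\beta_2m$ plus an independent walk. The law of this walk does not depend on $m$, and it tends to $+\infty$, so its infimum is almost surely finite. For large $m$ the procedure therefore never stops, with positive probability. On that event $R_t/t\to r$.

\medskip\noindent\textbf{Part (d).} Take stakes from Theorem~\ref{thm:main}(c), and write $b_t=b_t(0)$. Before the first discovery,
\begin{equation}\label{eq:first}
L_t(0)=\sum_{j\le t}b_j(1-e_j)_+\le\alpha .
\end{equation}
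A first discovery at time $t$ requires $1+L_t(1)\le\alpha$, and hence $b_t(e_t-1)\ge1-\alpha$.

For the first claim, we may assume that a discovery has positive probability. Then for some $t$, with positive probability, $R_{t-1}=0$, $b_t>0$ and $e_t<1$. On this event $R_t=0$ and $L_t(0)>0$. Fix such a history. The continuation is a procedure with ledger $L_{t+s}(v)-L_t(0)$, $s\ge0$, so it is valid at some level $\alpha'\in(0,\alpha)$. By part (a) and Lemma~\ref{lem:rho}(a), its upper rate is almost surely at most $\rho_F(\alpha')<\rho_F(\alpha)$.

For the second claim, let $M=\sup_xxF([x,\infty))<\infty$. Given a history without discoveries, the probability $h_t$ of rejecting $H_t$ satisfies
\[
h_t\le\frac{Mb_t}{1-\alpha},\qquad h_t\le F((1,\infty))<1 .
\]
Let $\widetilde\Pp$ draw each $e_t$ from $F$ conditioned on not rejecting $H_t$. Values below one are never a first discovery. So under $\widetilde\Pp$, the conditional mean of $(1-e_t)_+$ is $D/(1-h_t)\ge D$. By \eqref{eq:first}, $\widetilde\E[\sum_tb_t]\le\alpha/D$, and thus $\sum_th_t<\infty$ almost surely under $\widetilde\Pp$. Consequently
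\[
\Pp(\text{no discovery})=\widetilde\E\Bigl[\prod_t(1-h_t)\Bigr]>0 .
\]
This completes the proof. \qed

\subsection{Proof of Proposition \ref{prop:plus}}

Put $\mu_j=\alpha_j/(1-\lambda)$ and $c_j=(\delta_j+\mu_j(1-e_j))_+$. By \eqref{eq:id}, $c_j\le\CS_j\le\mu_j$, and $\CS_j-c_j=\alpha_je_j$ when $e_j<1$. Let bars denote conditional means given $e_1,\dots,e_{j-1}$. Then
\[
\bar c_j\le\overline{\CS_j}-(1-\kappa)\mu_j\le\kappa\,\overline{\CS_j}.
\]
Each point $(\bar\delta_j,\bar c_j)$ lies in $\K_F$, and hence so do their running averages. By the strong law for bounded martingale differences and the SCORE$^+$ constraint,
\[
\frac1t\sum_{j\le t}\bar\delta_j=\frac{R_t}t+o(1),\qquad
\frac1t\sum_{j\le t}\bar c_j\le\kappa\alpha\frac{R_t}t+o(1).
\]
So every limit point of $R_t/t$ is at most $\rho_F(\kappa\alpha)$. \qed

\subsection{Proof of Theorem \ref{thm:dom}}

\emph{Step 1: Investing a saving.} Run the SCORE algorithm unchanged, with its own count $R_t$, and write $\FDP_1$ for its FDP. Let $\sigma$ be the first index that it does not reject and for which $0<e_\sigma<1$. The $\sigma$th term of \eqref{eq:FC} is smaller than the SCORE term by
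\[
s=\frac{\alpha_\sigma e_\sigma}{R_{\sigma-1}+1}\in(0,\alpha].
\]
Proposition~\ref{prop:score} therefore gives $\E[\FDP_1(t)]\le\alpha-\E[s\,\I(\sigma\le t)]$ in every model.

Let $q$ be the largest number of the form $2^{-k}$ that does not exceed $s$. On $e_{\sigma+1},e_{\sigma+2},\dots$, run the procedure of Theorem~\ref{thm:rate}(b) with $(q,q/2)$ in place of $(\alpha,\beta)$. Write $\FDP_2$ for its FDP. Conditionally on any event $\{\sigma=n,\ q=2^{-k}\}\in\F_n$ of positive probability, the shifted stream is a model. Hence $\E[\FDP_2(t)]\le\E[q\,\I(\sigma\le t)]$.

Reject whenever either procedure rejects. The FDP of this union is at most $\FDP_1+\FDP_2$, so the union is valid. It clearly satisfies (a).

If $F((0,1))>0$, a positive fraction of the $e$-values lie in $(0,1)$, while the SCORE algorithm makes $o(t)$ rejections by Proposition~\ref{prop:flat}. So $\sigma<\infty$ almost surely. For heavy-tailed $F$, the union then has lower rate at least $\rho_F(q/2)>0$, which is (b).

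\emph{Step 2: Exhausting the improvements.} Order procedures by pointwise comparison of their decisions. Let $\Pi(\delta)=\sum_t2^{-t}\Pp(\delta_t=1)$, computed for i.i.d.\ standard exponential $e$-values. Let $\delta^1$ be the union from Step 1. Recursively choose a valid $\delta^{n+1}\ge\delta^n$ with
\[
\Pi(\delta^{n+1})\ge\sup\{\Pi(\delta):\delta\ge\delta^n,\ \delta\text{ valid}\}-1/n .
\]
The pointwise limit $\delta^\infty$ is Borel, and it is valid by bounded convergence. It inherits (a) and (b).

If $\delta\ge\delta^\infty$ is valid, then $\Pi(\delta)\le\Pi(\delta^\infty)+1/n$ for every $n$. So $\Pi(\delta)=\Pi(\delta^\infty)$. The product exponential law on $[0,\infty)^t$ is equivalent to Lebesgue measure, which gives (c). \qed

\end{document}
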